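# Charge Density Wave Order of the Integer Quantum Hall Edge States beyond the Harmonic Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two edges of a Hall bar of width $W$ at filling factor 1, coupled by the unscreened Coulomb interaction. The anharmonic terms of each edge are kept, with no restriction on their strength. Using the particle-hole symmetry that exchanges the edges, we prove that the charge density wave correlation is at least of order $\exp(-{\rm const}\sqrt{\ln W\ln y})$, uniformly in the length of the bar. We also prove that the Green function and the spectral weight vanish faster than any power, and that the Kubo conductance is zero. These laws had been derived for this system only from a quadratic boson Hamiltonian.

PACS numbers: 73.43.-f, 71.10.Pm, 71.45.Lr

The gapless excitations of a quantum Hall bar live on its edges [1], and without a nearby gate the two edges interact through an unscreened Coulomb force. Franco and Brey [2] studied this problem at filling factor 1. As Schulz had for a quantum wire [3], they found a charge density wave (CDW) correlation that decays more slowly than any power and a Green function that decays faster than any power. Their derivation replaces each edge by a set of harmonic oscillators. Later work on Coulomb liquids added subleading logarithms and line shapes within the same approximation [4]. Power counting suggests that the neglected terms are harmless, but their coefficients are not small, and they can even reconstruct the edge [5]. The rigorous renormalization group controls such terms for weak interactions of finite range [6]. It does not cover the Coulomb case, where the coupling diverges at long wavelengths.

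Here we remove the harmonic approximation. The three conclusions of Ref. [2], on the CDW, the one-electron properties and the conductance, become exact inequalities for edges with local interactions of any strength. For the Hall bar they also have the predicted dependence on $W$. The main step is a lower bound on the overlap between the ground state and its gauge transforms, which to our knowledge is new. (The units are the magnetic length $\ell$ and the energy $e^2/\ell$, with $\hbar=1$.)

We take a periodic bar of large length $L$, spin polarized and in the lowest Landau level. On the right edge, $c_p^\dagger$ creates the orbital centered at $x=p\in(2\pi/L)(\mathbb Z+\frac12)$, with $x$ measured from the edge. The Hartree-Fock (HF) state fills $p<0$. With $\psi(y)=L^{-1/2}\sum_pe^{ipy}c_p$, define $\rho(\theta)=\int\theta:\!\psi^\dagger\psi\!:dy$, $\rho_q=\rho(e^{-iqy})$ and $T=\sum_pp:\!c_p^\dagger c_p\!:$. The following identities are exact [7]:

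$$[\rho_q,\rho_{q'}^\dagger]=\frac{qL}{2\pi}\delta_{qq'},\qquad T=\frac{2\pi}{L}\Big(\sum_{q>0}\rho_q^\dagger\rho_q+\tfrac12\rho(1)^2\Big).\tag{1}$$

The two-dimensional density is $\varrho(\mathbf r)=\psi^\dagger(\varphi_{\mathbf r})\psi(\varphi_{\mathbf r})$, where $\psi^\dagger(f)=\int f\psi^\dagger$ and $\varphi_{\mathbf r}(y')\propto e^{ix(y'-y)-(y'-y)^2/2}$. It is a bounded operator, $0\le\varrho\le1/2\pi$. We write $\delta\varrho=\varrho-\varrho_0(x)$, where $\varrho_0$ is the HF density.

On the left edge the orbitals $d_p$ with $p>0$ are filled. The antiunitary map $\Theta c_p\Theta^{-1}=d_p^\dagger$ turns one edge into the other and reverses the sign of the charge fluctuations. With $n=\rho_R+\rho_L$, the Hamiltonian is

$$H=H_R+H_L+\frac1{2L}\sum_qg(q)\,n_q^\dagger n_q,\qquad H_R=vT+N,\qquad H_L=\Theta H_R\Theta^{-1}.\tag{2}$$

Here $v>0$, $W\ge2$, and $g(q)=2K_0(|q|W)e^{-q^2/2}$ is the interaction of two line charges a distance $W$ apart. We set $g(0)=g(2\pi/L)$. The series of $K_0$ shows that $g(q)\ge\gamma(q)\equiv2\ln(1/|q|W)$ for $|q|W\le1$.

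The operator $N$ is *any* Hermitian polynomial in the $\varrho(\mathbf r)$ whose coefficient functions are translation invariant along $y$ and absolutely integrable per unit length. It may contain band curvature and many-body forces of arbitrary size.

The microscopic Hamiltonian of Ref. [2] is, up to a constant, the Coulomb energy of the deviation from the HF density. We represent it by

$$N=\frac12\iint\zeta(x)\zeta(x')\,u(\mathbf r-\mathbf r')\,\delta\varrho(\mathbf r)\,\delta\varrho(\mathbf r'),\qquad u=\frac1r-\frac1{\sqrt{y^2+W^2}},\tag{3}$$

with $u$ periodized. The cutoff $\zeta$ is a fixed smooth even function of $x/W$, equal to 1 for $|x|\le W/4$ and to 0 for $|x|\ge W/2$. A weak slope $1/W\le v\le1$ confines the distant orbitals. Electrons within $W/4$ of the same edge then interact through the full Coulomb force. As in Ref. [2], the edges are separate Fermi seas coupled as line charges.

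The bounds depend on $N$ through a stiffness. For a real trigonometric polynomial $\theta(y)$, let

$$\Delta_z=e^{z\rho(\theta)}H_Re^{-z\rho(\theta)}+e^{-z\rho(\theta)}H_Re^{z\rho(\theta)}-2H_R .$$

The term $vT$ contributes $-z^2v\|\theta'\|^2/2\pi$, where $\|\theta'\|^2=\int\theta'^2dy$. In $\varrho(\mathbf r)$ the twist multiplies the orbitals by $e^{\pm z[\theta(y')-\theta(y)]}$, and $[\theta(y')-\theta(y)]^2\le(y'-y)\int_y^{y'}\theta'^2$. Therefore $\|\partial_z\varrho\|^2$ and $\|\partial_z^2\varrho\|$ are bounded by a Gaussian average of $\theta'^2$ around $y$. This holds for all imaginary $z$, and for $|z|\le1$ when $|\theta'|\le1$. Taylor's formula then gives constants $D'$ and $D$, independent of $L$, such that

$$\Delta_i\le\tfrac12D'\|\theta'\|^2\ \ \text{for all }\theta,\qquad \Delta_i\le\tfrac12D\|\theta'\|^2,\quad-\Delta_1\le\tfrac12D\|\theta'\|^2\ \ \text{for slow }\theta.\tag{4}$$

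Slow means that $\theta$ has wavevectors $|q|\le q_0$ and that $|\theta'|\le\eta\le1$. We fix $\eta$ first, and then $q_0\le1/eW$ so small that the twists used below are slow.

We measure the CDW in two ways. Let $F(q)$ be smooth and even, with $0\le F\le1$, $F=1$ for $|q|\le1$ and $F=0$ for $|q|\ge2$. Let $\delta_a$ have Fourier transform $F(aq)$, and let $\theta_{a,y}$ be the zero-mean function with $\theta_{a,y}'(y')=2\pi[\delta_a(y'-y)-\delta_a(y')]$. By Eq. (1), $e^{in(\theta_{a,y})}$ carries one electron across the bar at $y$ and one back at $0$. The first correlation is

$$\mathcal C_s(y)=\langle e^{in(\theta_{a,y})}\rangle,\qquad a=2/q_0 .$$

It is the amplitude of $\cos Wy$ in Eq. (7) of Ref. [2], with the cutoff kept finite. The second is built from the bare electrons. With $f_y$ the normalized orbital $\varphi_{(0,y)}$ and $O(y)=\psi_R^\dagger(f_y)\psi_L(f_y)$, it is $\mathcal C_e(y)=\langle O(y)O^\dagger(0)\rangle$. We also define the Green function $\mathcal G(y,\tau)=\langle\psi_R(f_y)e^{-\tau(H-E_0)}\psi_R^\dagger(f_0)\rangle$, and the Kubo conductance $G(\Omega)$ of the infinite bar at imaginary frequency $\Omega$.

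Our results for the ground state of (2) are the following. For $y_0\le y\le L/2$ and $2\le r=\max(|y'|,\tau)\le L/2$,

$$\mathcal C_s(y)\ge c\,\exp\big(-\pi^2\sqrt{D\ln y}\big),\tag{5}$$

$$\mathcal C_e(y)\ge c\,\exp\big(-C\sqrt{D\ln y}\big)\quad\text{if }\langle T\rangle\le\epsilon_0L,\tag{6}$$

$$|\mathcal G(y',\tau)|\le\exp\Big[-\frac{\sqrt2}{3\pi\sqrt D}(\ln r)^{3/2}+O(\sqrt{\ln r})\Big],\tag{7}$$

$$G(\Omega)\le\frac{e^2}{h}\,\pi\sqrt{\frac{D}{2\ln(1/\Omega)}}\;[1+o(1)]\qquad(\Omega\to0).\tag{8}$$

Throughout, $C$, $y_0$ and $\epsilon_0$ denote positive numerical constants. The constant $c>0$ and the $O$ terms may depend on $W$, $v$ and $N$, but not on $L$ or the distances. If the ground state is degenerate, we mean the one constructed below. For the Hall bar (3) with large $W$ we may take

$$D=\pi^{-2}(\ln W+C),\qquad\text{and}\qquad\langle T\rangle\le CL/W.\tag{9}$$

All four bounds therefore apply to it, and (5) reads $\mathcal C_s\ge c\exp[-\pi\sqrt{(\ln W+C)\ln y}\,]$.

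We begin with Eq. (9). A slow twist shifts the density, $\varrho(x,y)\to\varrho(x+\theta'(y),y)$. There are corrections from $\theta''$, from the variation of $\theta'$ over the range of $u\sim W^2/2|y|^3$, and from fourth order in $\theta$. Since $\|\theta''\|\le q_0\|\theta'\|$, their norm is $O(q_0+\eta)\|\theta'\|^2$, which our choice of $q_0$ and $\eta$ makes negligible. What $N$ contributes to $\Delta_i$, and to $-\Delta_1$, is then the integral of $\theta'^2$ times the second derivative of its energy density under a uniform shift $s$.

Write $\varrho(x+s)-\varrho_0(x)=\delta\varrho(x+s)+[\varrho_0(x+s)-\varrho_0(x)]$. We use $\int u\,dy=2\ln(W/|x|)$ and $\varrho_0'=-e^{-x^2}/2\pi^{3/2}$, the latter up to terms that vanish as $L\to\infty$. The second derivative has three parts.

(a) In the part quadratic in $\delta\varrho$, the shift can be moved onto the cutoffs. Its norm is at most $CW^{-2}\iint_{|x|,|x'|<W/2}\ln(W/|x-x'|)\le C$.

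(b) The c-number part is $2\iint\ln(W/|x-x'|)\varrho_0'(x)\varrho_0'(x')\le(\ln W)/2\pi^2+C$.

(c) The cross term is $\int(\zeta J'+2\zeta'J)\,\delta\varrho\,dx$, with $J(x)=-2\int\ln(W/|x-x'|)\varrho_0'(x')dx'$. Here $|\zeta'J|\le C/W$. The function $J'$ is $-2/\pi$ times Dawson's integral, so it is bounded and its sign is opposite to that of $x$. Since $-\varrho_0\le\delta\varrho\le1/2\pi-\varrho_0$, we have $J'\delta\varrho\le Ce^{-x^2}$. This part is also at most $C$.

The sum gives the value of $D$ in (9).

To bound $\langle T\rangle$, expand $N$ in the Fourier components $\varrho_q(x)=\pi^{-1/2}e^{-q^2/4}\sum_pe^{-(x-p-q/2)^2}c_p^\dagger c_{p+q}$, which annihilate the HF state for $q>0$. The kernel is $u_q(x)=2K_0(|qx|)-2K_0(|q|W)$ for $|x|\le W$. Continued by zero, it is convex and decreasing in $|x|$, hence positive definite by Pólya's criterion. Moving the $\varrho_q$ with $q>0$ to the right leaves a positive operator that annihilates the HF state, plus the commutator $\sum_p\lambda(p)c_p^\dagger c_p$, where

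$$\lambda(p)=\frac1{2L}\sum_{q>0}\big[w_q(p+\tfrac q2)-w_q(p-\tfrac q2)\big],\qquad w_q(k)=\frac{e^{-q^2/2}}{\pi}\iint\zeta(x+k)\zeta(x'+k)\,u_q(x-x')\,e^{-x^2-x'^2}.$$

The function $w_q$ is even and depends on $k$ only through the cutoffs, so $|\lambda(p)|\le C|p|/W^2$. Thus $N\ge\langle N\rangle_{HF}-CT/W^2$. The last term of (2) is positive, and its HF average is $\sum_q|q|g(q)/4\pi\le CL/W^2$. The variational principle gives $(v-C/W^2)\langle T\rangle\le CL/W^2$, which completes (9).

We now use the symmetry $\Theta$, following Lieb's reflection positivity [8]. A state $\sum X_{jk}|j\rangle\otimes\Theta|k\rangle$ is identified with the operator $X$ on the right edge, with norm $\|X\|_2^2={\rm Tr}X^\dagger X$. An observable $B$ of the right edge acts as $BX$, and $\Theta B\Theta^{-1}$ acts as $XB^\dagger$. In particular $n(\theta)$ acts as $[\rho(\theta),X]$. In the orthonormal basis $e_\alpha$ of real Fourier modes, the energy is

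$$E(X)={\rm Tr}\,H_R(XX^\dagger+X^\dagger X)+\tfrac12\sum_\alpha g_\alpha\|[\rho(e_\alpha),X]\|_2^2 .$$

Let $X_1=(XX^\dagger)^{1/2}$ and $X_2=(X^\dagger X)^{1/2}$. For Hermitian $B$ and $B'$, the singular value decomposition and Schwarz's inequality give [9]

$$\|BX-XB'\|_2^2\ge\tfrac12\|[B,X_1]\|_2^2+\tfrac12\|[B',X_2]\|_2^2 .$$

Take $B=\rho(e_\alpha)-h_\alpha/g_\alpha$ and $B'=\rho(e_\alpha)$, with $h_\alpha$ real. The constants drop out of the commutators. The energy with shifted densities is therefore at least $\frac12[E(X_1)+E(X_2)]\ge E_0$, that is,

$$H-E_0\ge n(h)-\tfrac12\|h\|_*^2,\qquad\|h\|_*^2=\sum_\alpha h_\alpha^2/g_\alpha .\tag{10}$$

This is the analogue of the Kubo-Kishi bound for the Hubbard model [10].

The same inequality with $h=0$ shows that the energy is minimized by a positive operator $Y$. To work with matrices, restrict each edge to the finite-dimensional space $T\le\Lambda$, with projector $P$. Averaging over translations and projecting on a charge sector preserve positivity. We may thus take $Y$ translation invariant and of definite charge $m$. At fixed $L$, $H$ plus a constant is equivalent as a quadratic form to $T_R+T_L+1$. The truncated ground states then converge in the energy norm, along a subsequence $\Lambda\to\infty$, and their limit is our ground state.

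With $A_\alpha=P\rho(e_\alpha)P$, the truncated Schrödinger equation is

$$H_1Y+YH_1=\sum_\alpha g_\alpha A_\alpha YA_\alpha,\qquad H_1=P\Big[H_R+\tfrac12\sum_\alpha g_\alpha\rho(e_\alpha)^2\Big]P-\tfrac12E_0,\tag{11}$$

where $E_0$ is for the moment the truncated energy. Its expectation in a vector of $\ker Y$ shows that each $A_\alpha$ preserves $\ker Y$. We can therefore work on the support of $Y$, where $Y>0$.

For Hermitian $A$, define $Z_A$ by $Z_AY+YZ_A=AYA$. Equation (11) says that $H_1=\sum_\alpha g_\alpha Z_{A_\alpha}$. For any normalized Hermitian $X$ on the support of $Y$, it follows that

$$E(X)-E_0=\sum_\alpha g_\alpha\mathcal D_{A_\alpha}(X),\qquad\mathcal D_A(X)=2\,{\rm Tr}(Z_AX^2)-{\rm Tr}(AXAX).\tag{12}$$

The unknown $N$ has disappeared from the right side. The key inequality is

$$\big|{\rm Tr}\,X^2[\ln Y,A]\big|\le\frac\pi2\sqrt{\mathcal D_A(X)} .\tag{13}$$

To prove it, we write $\mathcal D_A$ as a sum of squares, in the form introduced by Park for quantum Markov semigroups [11]. Let $y_j$ be the eigenvalues of $Y$ and $\mu_{jk}=\ln(y_j/y_k)$. Put $R_s=Y^{1/2+is}AY^{-1/2-is}$ and $\xi_s=R_sX-XR_s^\dagger$. Then

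$$\|\xi_s\|_2^2=2\,{\rm Tr}(R_s^\dagger R_sX^2)-2\,{\rm Re\,Tr}(R_sXR_sX).$$

In the eigenbasis of $Y$,

$$(R_s^\dagger R_s)_{jk}=\sum_lA_{jl}A_{lk}\frac{y_l\,e^{is\mu_{jk}}}{\sqrt{y_jy_k}},\qquad2\,{\rm Re\,Tr}(R_sXR_sX)=\sum A_{ij}X_{jk}A_{kl}X_{li}\;2\cosh\tfrac\mu2\;e^{is\mu},$$

with $\mu=\mu_{ij}+\mu_{kl}$. The weight $w_1(s)=1/(2\cosh\pi s)$ has Fourier transform $1/(2\cosh\frac\mu2)$. Integrated against it, the first expression becomes $(Z_A)_{jk}$ and the second becomes ${\rm Tr}(AXAX)$. Hence $\mathcal D_A=\int w_1\|\xi_s\|_2^2\,ds$.

On the other hand, ${\rm Tr}X\xi_s=\sum(X^2)_{kj}A_{jk}\,2\sinh(\mu_{jk}/2)\,e^{is\mu_{jk}}$. The weight $w_2(s)=\pi/(2\cosh^2\pi s)$ has Fourier transform $\mu/(2\sinh\frac\mu2)$, so $\int w_2\,{\rm Tr}X\xi_s\,ds={\rm Tr}X^2[\ln Y,A]$. Schwarz's inequality and $\int w_2^2/w_1\,ds=\pi^2/4$ give (13).

Equation (13) converts the energy cost of a twist into a relative entropy. (Relative entropy is used in this way at positive temperature in Ref. [12].) Take a path $\phi_\tau(y)$ of real twists with zero mean, starting from $0$. Let $V_\pm$ solve $\dot V_\pm=\pm iP\rho(\dot\phi)P\,V_\pm$ from the identity, and put $X_\pm=V_\pm YV_\pm^\dagger$ and $Y_\pm=V_\pm^\dagger YV_\pm$. Define

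$$S_\pm={\rm Tr}\,Y^2(\ln Y-\ln Y_\pm)={\rm Tr}\,(Y^2-X_\pm^2)\ln Y\ge0 .$$

Differentiating and using (13), (12) and Schwarz's inequality, we obtain $|\dot S_\pm|\le\frac\pi2\|\dot\phi\|_*\sqrt{E(X_\pm)-E_0}$.

The truncation can be removed in this bound. The generators involve finitely many wavevectors, so they change $T$ by a bounded amount and are bounded relative to $\sqrt{T+1}$. Their Dyson series converge uniformly in $\Lambda$ on states of finite $T$, and Gronwall's inequality bounds the growth of $\langle T\rangle$ uniformly. Thus $V_\pm\to e^{\pm i\rho(\phi_\tau)}$, up to a phase, strongly in the energy norm. The last term of (2) commutes with the twist, so (4) bounds the limit of $E(X_+)+E(X_-)-2E_0$ by $D\|\phi'\|^2$. We find

$$\limsup_{\Lambda\to\infty}\,(S_++S_-)\le\pi\sqrt{D/2}\int d\tau\,\|\dot\phi\|_*\,\|\phi'\| ,\tag{14}$$

with $D'$ in place of $D$ on any part of the path that is not slow.

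To reach $\theta=\theta_{a,y}$, choose $\phi_\tau=\sum_\alpha e^{\omega_\alpha\tau}\theta_\alpha e_\alpha$ for $\tau\le0$, with $\omega_q=|q|\sqrt{D\gamma(q)}$. This path is slow, since $|\phi'|\le4q_0$, and it satisfies $\|\dot\phi\|_*^2\le D\|\phi'\|^2$. The right side of (14) is then at most $4\Sigma$, where

$$\Sigma=\frac{\pi}{2\sqrt2}\,\frac{4\pi}L\sum_{q>0}F(aq)^2\,\kappa(q)\,\frac{1-\cos qy}{q},\qquad\kappa(q)=\pi\sqrt{D/\gamma(q)} .\tag{15}$$

The terms with $q<1/y$ add up to $O(1)$. So do the remaining cosine terms, by summation by parts, since $\kappa/q$ is decreasing. The rest is bounded by an elementary integral, and $\Sigma\le\pi^2\sqrt{D\ln y}+O(1)$.

Now use this path for $\theta/2$, so that $S_++S_-\le\Sigma$ in the limit. The Golden-Thompson inequality and the Gibbs variational principle, with trial state $Y^2$, give

$${\rm Tr}\,Y_+Y_-\ge{\rm Tr}\,e^{\ln Y_++\ln Y_-}\ge e^{-S_+-S_-}.$$

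The left side tends to ${\rm Tr}(Ye^{i\rho(\theta)}Ye^{-i\rho(\theta)})=\mathcal C_s(y)$. Hence $\mathcal C_s\ge e^{-\Sigma}$, which proves (5).

For the bare electrons, put $B=\psi^\dagger(f_y)\psi(f_0)$. Then $O(y)O^\dagger(0)=B\,\Theta B\Theta^{-1}$ and $\mathcal C_e=\|Y^{1/2}BY^{1/2}\|_2^2$. We compare $B$ with the narrow twist $U=e^{i\rho(\theta_{1,y})}$, through the operator $b=BU^\dagger$. To reach $U$, follow the previous path to $\theta_{a,y}$ and then a straight segment to $\theta_{1,y}$. The segment involves only $q_0/2\le|q|\le2$, so it adds $O(1)$ to (14). Thus $S\equiv S_-\le4\Sigma+O(1)$.

Still at finite $\Lambda$, with $V_-^\dagger$ in place of $U$, consider the analytic function $\Xi(t)={\rm Tr}(Y\,b\,Y_-^tY^{1-t})$. Schwarz's inequality gives $|\Xi|\le1$ on ${\rm Re}\,t=0$ and $|\Xi|\le\mathcal C_e^{1/2}$ on ${\rm Re}\,t=\frac12$. By the three-lines theorem, $|\Xi(t)|\le\mathcal C_e^{\,t}$ for $0\le t\le\frac12$. Hölder's and Jensen's inequalities give ${\rm Tr}\,Y_-^{2t}Y^{2-2t}\le1$ and ${\rm Tr}\,Y_-^tY^{2-t}\ge e^{-tS}$. Therefore

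$$|\Xi(t)-\Xi(0)|\le\|Y_-^tY^{1-t}-Y\|_2\le\sqrt{2tS}.$$

Since $\Xi(0)=\langle b\rangle$, the choice $t=\delta^2/[8(S+1)]$ shows that

$$|\langle b\rangle|\ge\delta\quad\Longrightarrow\quad\mathcal C_e\ge(\delta/2)^{8(S+1)/\delta^2}.\tag{16}$$

Equation (6) follows once we bound $|\langle b\rangle|$ below by a numerical constant, in the untruncated ground state.

We first evaluate $b$ in the Fermi sea $|m\rangle$. If $\langle T\rangle\le\epsilon L$, Eq. (1) shows that its Fermi momentum obeys $|p_F|\le\sqrt{4\pi\epsilon}\le1$. Let $\Phi_j(z)=(2\pi/L)\sum_{q>0}F(q)^je^{iqz}/q$. The exact boson representation of $\psi$ [7] gives

$$\langle m|\psi^\dagger(y_1)\psi(y_2)U^\dagger|m\rangle=\frac{i\,e^{-ip_F(y_1-y_2)}}{2L\sin[\pi(y_1-y_2)/L]}\;e^{{\rm Re}\,\Phi_2(y)-\Phi_2(0)}\;e^{\Phi_1(y_1-y)+\Phi_1(y_2)-\Phi_1(y_1)-\Phi_1(y_2-y)} .$$

Since $(F^j-1)/q$ is smooth, $\Phi_j(z)+\ln(1-e^{2\pi iz/L})$ decays rapidly with the distance $|z|$ on the ring. For large $y$ the sines therefore cancel. After smearing with the Gaussians, and up to a phase and an error that vanishes as $y\to\infty$ uniformly in $L$,

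$$\langle m|b|m\rangle=L^{-1}e^{-\Phi_2(0)}I_+I_-,\qquad I_\pm=\int f_0(z)\,e^{\pm ip_Fz+\Phi_1(z)}dz .$$

The Fourier coefficients of $e^{\Phi_1}$ lie in $[0,1]$ and equal 1 for wavevectors in $[0,1]$. The transform of $f_0$ is a positive Gaussian. Hence $I_\pm\ge L/C$, while $e^{-\Phi_2(0)}\ge1/CL$. So $|\langle m|b|m\rangle|\ge2\delta$ for $y\ge y_0$, with $\delta$ a numerical constant.

To pass from $|m\rangle$ to the true state, we damp all the boson modes of the state $Y^2$ at unit rate, as in the transport inequalities of Ref. [13]. This flow tends to $|m\rangle$, and

$$\frac{d\langle b\rangle_t}{dt}=\sum_{q>0}\frac\pi{qL}\big\langle\rho_q^\dagger[b,\rho_q]+[\rho_q^\dagger,b]\rho_q\big\rangle_t .$$

The commutator of $\rho(h)$ with $b$ inserts $h$ into the two orbitals and subtracts $b\int h\,\theta_{1,y}'/2\pi$. The values $h(y)$ and $h(0)$ cancel between these terms. Writing the remaining differences as integrals of $h'$, we get $[\rho(h),b]=\int h'(y')M(y')dy'$. The norm of $M(y')$ is bounded by the tails of $f_0$ and $\delta_1$ at the distance from $y'$ to $0$ or $y$, so $\int\|M\|\le C$.

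With $\rho_+(y')=L^{-1}\sum_{q>0}e^{iqy'}\rho_q$, the derivative becomes $i\pi\int\langle\rho_+^\dagger M+M\rho_+\rangle_t\,dy'$. Translation invariance and Eq. (1) give $\langle\rho_+^\dagger\rho_+\rangle_t\le e^{-t}\epsilon/2\pi$. Integrating over $t$,

$$\big|\langle b\rangle-\langle m|b|m\rangle\big|\le2\sqrt{2\pi\epsilon}\int\|M\|\le C\sqrt\epsilon .$$

For $\epsilon\le\epsilon_0$ this is smaller than $\delta$, and (16) proves (6).

We turn to the Green function. We use the complex gauge transformations of McBryan and Spencer [14], now in space and imaginary time. Let $\theta(y',t)$ be slow, and let $Q_t=n(\theta(\cdot,t))$. These operators commute with each other. A vector $e^{Q_t}e^{-t(H-E_0)}\Psi$ evolves with the generator $\dot Q_t-e^{Q_t}(H-E_0)e^{-Q_t}$. By (4) and (10), the Hermitian part of this generator is at most

$$\mathcal L(t)=\tfrac12\sum_\alpha\dot\theta_\alpha^2/\gamma(q_\alpha)+\tfrac12D\|\theta'\|^2 ,$$

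so the norm grows by at most $\exp\int\mathcal L\,dt$. (The generator differs from $E_0-H$ by a bounded operator and a term linear in finitely many bosons. The gauge identities thus extend by analyticity from imaginary to real $\theta$.)

Apply this bound on the three intervals $t<0$, $0<t<\tau$ and $t>\tau$. The transformed electron operators have norms at most $Ce^{-\theta(y,\tau)}$ and $Ce^{\theta(0,0)}$. For $\theta$ decaying at large $|t|$,

$$|\mathcal G(y,\tau)|\le C\exp\Big[\theta(0,0)-\theta(y,\tau)+\int\mathcal L\,dt\Big].$$

The exponent is minimized by $\theta(y',t)=\Gamma(y'-y,t-\tau)-\Gamma(y',t)$, where

$$\Gamma(y,t)=\frac1L\sum_{0<|q|\le q_0}\frac{\gamma(q)}{2\omega_q}\,e^{iqy-\omega_q|t|}.$$

This twist is slow, since $|\theta'|\le\pi^{-1}\int_0^{q_0}\sqrt{\gamma/D}\,dq$. We obtain

$$|\mathcal G(y,\tau)|\le C\exp\Big[-\frac\pi L\sum_{0<q\le q_0}\frac{1-e^{-\omega_q\tau}\cos qy}{q\,\kappa(q)}\Big].\tag{17}$$

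Drop the terms with $q<1/r$. In the others, the part with $e^{-\omega_q\tau}\cos qy$ is $O(\sqrt{\ln r})$. This follows by summation by parts if $r=|y|$, and from the exponential if $r=\tau$. The remaining sum gives (7).

Two consequences follow for the infinite bar. The equal-time Green function decays faster than any power, so the momentum distribution is infinitely differentiable and there is no Fermi surface. Also, the local spectral weight in $[0,\omega]$ is at most $e\,\mathcal G(0,1/\omega)$, so it vanishes faster than any power of $\omega$. Reversing the sign of $\theta$ gives the same bounds for holes.

For the conductance, let $d\sigma_q(\omega)$ be the spectral measure of $n(e_\alpha)$ at wavevector $0<|q|\le q_0$. To second order in the amplitude, Eqs. (10) and (4) give

$$2\int\frac{d\sigma_q}{\omega}\le\frac1{\gamma(q)},\qquad2\int\omega\,d\sigma_q\le Dq^2 .$$

For any real $s$ we have $(\omega^2+\Omega^2)^{-1}\le s^2/\omega^2+(1-s)^2/\Omega^2$. Optimizing $s$, the density response obeys

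$$\chi(q,i\Omega)=\int\frac{2\omega\,d\sigma_q}{\omega^2+\Omega^2}\le\Big[\gamma(q)+\frac{\Omega^2}{Dq^2}\Big]^{-1}.$$

For a voltage drop with profile $\delta_a$, the Kubo formula then gives

$$G(\Omega)=\frac{e^2}\hbar\,\Omega\int\frac{dq}{2\pi}\frac{F(aq)^2}{q^2}\chi(q,i\Omega)\le\frac{e^2}{h}\int_{-q_0}^{q_0}\frac{\Omega\,dq}{\gamma(q)q^2+\Omega^2/D}.\tag{18}$$

The range $|q|>\Omega\ln(1/\Omega)$ contributes $O(1/\ln(1/\Omega))$. In the rest of the range, $\gamma\ge2\ln(1/\Omega)[1-o(1)]$. This proves (8). It is the conductance of a bar without contacts, and does not conflict with the quantization of the Hall conductance [15] or of the conductance between Fermi liquid reservoirs [16].

The bounds are close to optimal. For $N=0$ the model is exactly solvable [7] and $D=v/\pi$. Equation (8) and the equal-time form of (7) are then equalities at leading order. The exact CDW exponent is asymptotically (15) without the factor $\pi/2\sqrt2\approx1.11$, so the coefficient in (5) is within about 11% of the best possible for the class (2).

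Some questions remain open. We have not proved an upper bound on the CDW correlation, so true long-range order is not excluded for every $N$. Like Ref. [2], we omit tunneling and the multipole corrections to the coupling between the edges, which are of relative order $1/W$. The proof does not extend to those terms, nor to a confinement that breaks the symmetry $\Theta$.

In summary, for two particle-hole conjugate edges coupled by the Coulomb interaction, the quasi-long-range CDW order, the absence of a Fermi surface and the vanishing of the Kubo conductance do not depend on the harmonic approximation. They hold for anharmonic terms of any strength, with exponents controlled by a single stiffness. For a wide Hall bar, the CDW correlation of the bare electrons is at least of order $\exp(-C\sqrt{\ln W\ln y})$ at all large distances.

---

[1] B. I. Halperin, Phys. Rev. B **25**, 2185 (1982); X. G. Wen, Phys. Rev. B **41**, 12838 (1990).

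[2] M. Franco and L. Brey, arXiv:cond-mat/9507063; Phys. Rev. Lett. **77**, 1358 (1996).

[3] H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).

[4] D. W. Wang, A. J. Millis and S. Das Sarma, Phys. Rev. B **64**, 193307 (2001).

[5] C. de C. Chamon and X. G. Wen, Phys. Rev. B **49**, 8227 (1994).

[6] G. Antinucci, V. Mastropietro and M. Porta, arXiv:1708.08517; V. Mastropietro and M. Porta, arXiv:2108.13708.

[7] D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965); F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

[8] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[9] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[10] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[11] Y. M. Park, Infin. Dimens. Anal. Quantum Probab. Relat. Top. **3**, 1 (2000); M. Vernooij and M. Wirth, arXiv:2610.09678.

[12] J. Fröhlich and C. Pfister, Commun. Math. Phys. **81**, 277 (1981).

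[13] E. A. Carlen and J. Maas, J. Funct. Anal. **273**, 1810 (2017).

[14] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992). A similar action appears semiclassically in L. S. Levitov and A. V. Shytov, JETP Lett. **66**, 214 (1997).

[15] Y. Oreg and A. M. Finkel'stein, Phys. Rev. Lett. **74**, 3668 (1995).

[16] D. L. Maslov and M. Stone, Phys. Rev. B **52**, R5539 (1995); I. Safi and H. J. Schulz, Phys. Rev. B **52**, R17040 (1995).
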